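# Sharp total variation limit theorems for radial random walks on $p\times q$ matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants and in all dimensions, the total variation distance between a sum of independent radial $p\times q$ matrices with prescribed radii and the Gaussian matrix with the same covariance. For $n$ equal radii it has order $\min(1,q/n)$, whatever $p$ is. As a consequence we strengthen Grundmann's central limit theorem for radial random walks. We obtain error bounds in total variation, allow $q$ to grow, and give necessary and sufficient moment conditions. For steps of constant radius, the limit theorem holds in total variation exactly when $q=o(n)$ and $q^3=o(p)$.

## 1. Introduction

Throughout, $p\ge\max(q,2)$, and $c,C$ denote positive absolute constants. We write $|\cdot|$ for the Euclidean (Hilbert–Schmidt) norm of a matrix or tensor, $\|\cdot\|$ for the operator norm, and $d(\cdot,\cdot)$ for the total variation distance between laws.

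The matrix $G$ is $p\times q$ with independent standard normal entries. The matrix $Z$ is a $q\times q$ GOE matrix: it is symmetric, with independent $N(0,2)$ entries on the diagonal and $N(0,1)$ entries above it. Both are independent of everything else.

A random $p\times q$ matrix $X$ is *radial* if $OX$ has the law of $X$ for all $O\in O(p)$. Equivalently, given $M=X^TX$, it has the law of $UM^{1/2}$, where $U$ is uniform on the Stiefel manifold $\{U:U^TU=I_q\}$. For independent radial $X_i$ put
$$M_i=X_i^TX_i,\qquad S_n=\sum_{i=1}^nX_i,\qquad V_n=\sum_{i=1}^nM_i .$$

When the $M_i$ are i.i.d. copies of an integrable matrix $M$, we assume $\mathbb EM=I$. This loses nothing, since one can restrict to the range of $\mathbb EM$ and multiply the steps on the right by $(\mathbb EM)^{-1/2}$. We then set
$$Y_n=\frac{\sqrt p}{n}\,(S_n^TS_n-nI).$$
If $\mathbb E|M|^2<\infty$, then $N$ denotes an independent centred Gaussian matrix with the covariance of $M$.

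### Previous results

Extending work of Voit [15], Grundmann [8, Theorem 1.2] proved the following. Fix $q$ and the law of $M$, assume $\mathbb E|X_1|^4<\infty$, and let $p=p_n\to\infty$. Then

* **(I)** if $n/p\to\infty$, then $Y_n\Rightarrow Z$;
* **(II)** if $n/p\to\lambda<\infty$, then $n^{-1/2}(S_n^TS_n-nI)\Rightarrow N+\sqrt\lambda\,Z$.

For $q=1$, Kabluchko and Marynych [10, Section 3.2] gave a martingale proof and showed that (I) needs no condition on $n/p$ when $M$ is constant. They also treated $M$ in the domain of attraction of an $\alpha$-stable law, $1<\alpha<2$. The limit is then Gaussian if $n>p^{\alpha/(2\alpha-2)+\delta}$ and stable if $n<p^{\alpha/(2\alpha-2)-\delta}$. Their theorem leaves out the range in between.

Also for $q=1$, the general theorem of Naumov, Samsonov, Spokoiny and Ulyanov [12] bounds the Gaussian approximation error for $S_n$ on centred balls by $O(p/n)$. That order is optimal in their setting, but it gives no information when $n\le p$.

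For growing $q$, the case of Gaussian steps is well understood. Put $\widetilde W=(G^TG-pI)/\sqrt p$. Then $d(\widetilde W,Z)\to0$ if $q^3/p\to0$ [4, 9]. Rácz and Richey [13] showed that this distance has a positive limit if $q\to\infty$ and $q^3/p\to a\in(0,\infty)$.

### New results

**Theorem 1.** *Let $M_1,\dots,M_n$ be deterministic, with $V=V_n$ invertible, and put*
$$\varepsilon=\Big(\sum_{i,j=1}^n\big[\operatorname{tr}(V^{-1}M_iV^{-1}M_j)\big]^2\Big)^{1/2}.$$
*Then*
$$c\min(1,\varepsilon)\le d\big(\sqrt p\,S_nV^{-1/2},\,G\big)=d\big(S_n^TS_n,\ p^{-1}V^{1/2}G^TGV^{1/2}\big)\le C\min(1,\varepsilon).$$

For equal radii, $\varepsilon=q/n$. So the normalized sum of $n$ uniform unit vectors in $\mathbb R^p$ is at distance of order $1/n$ from the Gaussian law, uniformly in $p$. The normalized sum of $n$ Haar orthogonal $p\times p$ matrices is asymptotically Gaussian in total variation if and only if $n/p\to\infty$.

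**Theorem 2.** *Let the steps be i.i.d. with $\mathbb EM=I$. Put $\sigma^2=\mathbb E|M-I|^2$, $\beta=\mathbb E|M-I|^3$ and*
$$\eta_n=\mathbb E\min\Big\{1,\ n^{-2}\sum_{i\le n}|M_i|^2+\sqrt q\,|V_n/n-I|\Big\}.$$

*(a) We have*
$$d\big(S_n^TS_n,\ V_n+np^{-1/2}Z\big)\le C\big(\sqrt{q^3/p}+\eta_n\big).$$
*For fixed $q$ and a fixed law of $M$, $\eta_n\to0$, with no further moment assumption.*

*(b) If $\sigma<\infty$, then $\eta_n\le q/n+2\sigma\sqrt{q/n}$ and*
$$d(Y_n,Z)\le C\big(\sqrt{q^3/p}+q/n+\sigma^2p/n\big).$$

*(c) If $\beta<\infty$, then*
$$d\Big(\frac{S_n^TS_n-nI}{\sqrt n},\ N+\sqrt{n/p}\,Z\Big)\le C\big(\sqrt{q^3/p}+\eta_n+\beta p^{3/2}n^{-2}\big).$$
*On convex sets these two laws differ by at most $C'(n^{-1/2}+p^{-1/2})$ for all $n,p$, where $C'$ depends only on $q$ and the law of $M$.*

**Theorem 3.** *Fix $q$ and the law of $M$, assume only $\mathbb EM=I$, and let $p=p_n\to\infty$.*

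*(a) Let $n/p\to\infty$. Then $Y_n\Rightarrow Z$ if and only if*
$$\mathbb E\min\big\{\sqrt p\,|X_1|^2,\ (p/n)|X_1|^4\big\}\to0,\tag{1}$$
*and in that case $d(Y_n,Z)\to0$.*

*(b) Let $n/p\to\lambda<\infty$. Then $n^{-1/2}(S_n^TS_n-nI)$ is tight if and only if $\mathbb E|X_1|^4<\infty$. In that case (II) holds, and it holds in total variation if $\lambda>0$.*

*(c) Suppose that $a_n>0$, $(V_n-nI)/a_n\Rightarrow\zeta$ and $n/(a_n\sqrt p)\to\gamma\in[0,\infty]$. If $\gamma<\infty$, then $(S_n^TS_n-nI)/a_n\Rightarrow\zeta+\gamma Z$, in total variation if $\gamma>0$. If $\gamma=\infty$, then $d(Y_n,Z)\to0$.*

Theorem 3 contains Grundmann's theorem. Part (c) closes the gap in the heavy-tailed theorem of [10] and extends it to every $q$.

**Theorem 4.** *Let the steps be uniform on the Stiefel manifold. Along any sequence of triples $(n,p,q)$,*
$$d(Y_n,Z)\to0\quad\Longleftrightarrow\quad q/n\to0\ \text{ and }\ q^3/p\to0 .$$

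### Method

The proof of Theorem 1 has two main parts. One is an exact fourth-order Stein identity for the Stiefel manifold. The other is an integration by parts formula for $S_n$ whose constants do not depend on the dimensions.

Infinitesimal rotations are used in Stein's method by Chatterjee and Meckes [5], and higher-order Stein kernels are due to Fathi [6]. Localized integration by parts comes from Malliavin calculus; see Bally and Caramellino [1]. Gaining derivatives from several independent blocks of bounded Fisher information is an idea found in Bobkov, Chistyakov and Götze [3].

## 2. A fourth-order Stein identity

In Sections 2–5 we rescale the steps. Let $A_i$ be positive semidefinite $q\times q$ matrices, let $U_i$ be independent and uniform on the Stiefel manifold, and put
$$X_i=\sqrt p\,U_iA_i^{1/2},\qquad S=\sum_iX_i,\qquad \varepsilon^2=\sum_{i,j}(\operatorname{tr}A_iA_j)^2=\Big|\sum_iA_i\otimes A_i\Big|^2 .$$
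The two distances in Theorem 1 are equal, because all radial matrices have the same conditional law given their Gram matrix. Taking $A_i=V^{-1/2}M_iV^{-1/2}$, we must therefore prove
$$c\min(1,\varepsilon)\le d(S,G)\le C\varepsilon\qquad\text{when }\sum_iA_i=I.\tag{2}$$

Let $H=\mathbb R^{p\times q}$. We identify operators on $H$ with elements of $H^{\otimes2}$ and write $\operatorname{Tr}$ for their trace. Put $R_Ah=hA$ and $s=1/(p-1)$, so that $sp\le2$. Define
$$\mathcal K=\{\sqrt s\,(e_ae_b^T-e_be_a^T):1\le a<b\le p\}.$$
Then $\sum_{K\in\mathcal K}K^2=-I_p$.

For a single step $X=\sqrt p\,UA^{1/2}$, define $\tau=\sum_KKX\otimes KX$. We have
$$\langle h,\tau h\rangle=\sum_K\langle hX^T,K\rangle^2=s\big(|hX^T|^2-\operatorname{tr}(hX^ThX^T)\big).$$
Since $|hX^T|^2=p\langle h,R_Ah\rangle$, it follows that
$$\tau h=s\,(p\,hA-Xh^TX),\qquad 0\preceq\tau\preceq4R_A.\tag{3}$$

The expectation of $KXf(X)$ does not change when $X$ is replaced by $e^{tK}X$. Differentiating at $t=0$ and summing over $K$ gives, for smooth $f$,
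$$\mathbb E[Xf(X)]=\mathbb E[\tau\nabla f(X)].\tag{4}$$
In particular, $\mathbb E\tau=\mathbb E\,X\otimes X=R_A$.

Let $\Gamma$ be the isometric involution of $H^{\otimes2}$ given by $(\Gamma B)_{aj,bk}=B_{ak,bj}$. It fixes $R_A$, and (3) can be written as
$$\tau-R_A=-s\,\Gamma(X\otimes X-R_A).\tag{5}$$
We use (5), with $A$ fixed, to regard $\tau$ as a polynomial in $X\in H$.

**Lemma 5.** *For $p\ge4$ there is an operator $L$ on $H^{\otimes4}$, independent of $A$, such that $\|L\|\le6/p$ and, for all smooth $F$,*
$$\mathbb E\langle\tau-R_A,\nabla^2F(X)\rangle=\mathbb E\langle L(\tau\otimes\tau),\nabla^4F(X)\rangle .$$

*Proof.* Greek indices label the coordinates of $H$. Applying (4) to $X_\beta f$ gives
$$\mathbb E[(X\otimes X-\tau)f]=\mathbb E[(\tau\nabla f)\otimes X].$$
By (5), $X\otimes X-\tau=-(I+(p-1)\Gamma)(\tau-R_A)$. Hence
$$\mathbb E[(\tau-R_A)f]=P\,\mathbb E[(\tau\nabla f)\otimes X],\qquad P=-(I+(p-1)\Gamma)^{-1},\tag{6}$$
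and $\|P\|\le1/(p-2)$.

Next apply (4) to $\tau_{\alpha\gamma}f$. Let $(\alpha^*,\gamma^*)$ be the pair obtained from $(\alpha,\gamma)$ by exchanging the two column indices. By (5),
$$\mathbb E[\tau_{\alpha\gamma}X_\beta f]=\mathbb E[\tau_{\alpha\gamma}(\tau\nabla f)_\beta]-s\,\mathbb E\big[(\tau_{\beta\alpha^*}X_{\gamma^*}+\tau_{\beta\gamma^*}X_{\alpha^*})f\big].$$
The maps sending $(\alpha,\gamma,\beta)$ to $(\beta,\alpha^*,\gamma^*)$ and to $(\beta,\gamma^*,\alpha^*)$ are bijections. They define isometries $\Pi_1,\Pi_2$ of $H^{\otimes3}$. Thus
$$\mathbb E[(\tau\otimes X)f]=Q\,\mathbb E[\tau\otimes(\tau\nabla f)],\qquad Q=(I+s\Pi_1+s\Pi_2)^{-1},\tag{7}$$
and $\|Q\|\le(1-2s)^{-1}\le3$.

Define $(\widetilde PB)_{\mu\nu\gamma}=\sum_{\alpha,\beta}P_{\mu\nu,\alpha\beta}B_{\alpha\gamma\beta}$, so that $\|\widetilde P\|=\|P\|$. Use (6) with $f=\partial_{\mu\nu}F$, and then (7) with $f=\partial_{\mu\nu\gamma}F$. This gives
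$$\mathbb E\langle\tau-R_A,\nabla^2F\rangle=\mathbb E\langle\widetilde P(\tau\otimes X),\nabla^3F\rangle=\mathbb E\big\langle((\widetilde PQ)\otimes I)(\tau\otimes\tau),\nabla^4F\big\rangle .$$
Take $L=(\widetilde PQ)\otimes I$. Its norm is at most $3/(p-2)\le6/p$. ∎

From now on $\tau_i$ denotes the operator associated with $X_i$, and $\tau=\sum_i\tau_i$.

**Lemma 6.** *Let $A=\sum_iA_i$ be arbitrary, and let $F$ be smooth with derivatives of polynomial growth. Then*
$$|\mathbb EF(S)-\mathbb EF(GA^{1/2})|\le C\varepsilon\sup|\nabla^4F|.\tag{8}$$
*If $p\ge4$, put $\Theta=\sum_iL(\tau_i\otimes\tau_i)$ and $S(t)=\sqrt t\,S+\sqrt{1-t}\,GA^{1/2}$. Then, for $0<t<1$,*
$$|\Theta|\le96\,\varepsilon,\qquad \frac{d}{dt}\mathbb EF(S(t))=\frac t2\,\mathbb E\langle\Theta,\nabla^4F(S(t))\rangle.\tag{9}$$

*Proof.* Let $p\ge4$. By (3), $0\le\operatorname{Tr}\tau_i\tau_j\le16p\operatorname{tr}A_iA_j$. Therefore
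$$\Big|\sum_i\tau_i\otimes\tau_i\Big|^2=\sum_{i,j}(\operatorname{Tr}\tau_i\tau_j)^2\le(16p\varepsilon)^2,$$
which gives the bound on $\Theta$.

By (4) and Gaussian integration by parts, the derivative in (9) equals
$$\tfrac12\sum_i\mathbb E\langle\tau_i-R_{A_i},\nabla^2F(S(t))\rangle.$$
Apply Lemma 5 to $X_i$, conditionally on the other variables. The two extra derivatives produce the factor $t$. This proves (9), and integration gives (8).

For $p\le3$, replace the $X_i$ one at a time by Gaussian matrices with the same covariances. Moments up to order three agree. By Taylor's formula, the total error is at most $C\sup|\nabla^4F|\sum_i(\operatorname{tr}A_i)^2$. Finally,
$$\sum_i(\operatorname{tr}A_i)^2=\Big\langle\sum_iA_i\otimes A_i,\,I\otimes I\Big\rangle\le q\varepsilon\le3\varepsilon.\qquad∎$$

## 3. Dimension-free regularity

Let $C_b^\infty$ be the class of bounded smooth functions with bounded derivatives. Call a random element $T$ of a Euclidean space *$b$-regular* if there is a random vector $\rho$, defined jointly with $T$, such that for all $f\in C_b^\infty$ and all $h$,
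$$\mathbb E\nabla f(T)=\mathbb E[f(T)\rho],\qquad \mathbb E\langle\rho,h\rangle^2\le b^2|h|^2 .$$
A standard Gaussian vector is $1$-regular. If $T\in H$ is $b$-regular and $A\succeq aI$ with $a>0$, then $TA^{1/2}$ is $ba^{-1/2}$-regular.

**Lemma 7.** *Let $T_1,\dots,T_k$ be independent and $b$-regular, and let $f\in C_b^\infty$ satisfy $|f|\le1$. Then $F(x)=\mathbb Ef(x+T_1+\dots+T_k)$ satisfies $|\nabla^kF|\le b^k$.*

*Proof.* Take the pairs $(T_j,\rho_j)$ independent and integrate by parts once in each. For any $k$-tensor $B$,
$$\langle B,\nabla^kF(x)\rangle=\mathbb E\big[f(x+T_1+\dots+T_k)\,\langle B,\rho_1\otimes\dots\otimes\rho_k\rangle\big].$$
The second moment operator of $\rho_1\otimes\dots\otimes\rho_k$ is the tensor product of those of the $\rho_j$, so its norm is at most $b^{2k}$. By Cauchy–Schwarz, the right side is at most $b^k|B|$. ∎

**Proposition 8.** *If $\sum_iA_i=I$, there is a $C$-regular $T$ with $d(S,T)\le C\varepsilon^2$.*

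*Proof.* We may assume that $\varepsilon$ is below a small absolute constant, since otherwise $T=G$ will do. By (3), $0\preceq\tau_i\preceq\tau\preceq4I$.

**Step 1: $\tau$ is close to the identity.** Put $\Delta_i=\tau_i-R_{A_i}$ and $\Delta=\tau-I=\sum_i\Delta_i$. We claim that
$$\mathbb E\operatorname{Tr}\Delta^4\le C\varepsilon^2.\tag{10}$$

The $\Delta_i$ are independent, centred and symmetric, and $\operatorname{Tr}(\Delta_i\Delta_j\Delta_i\Delta_j)\le\operatorname{Tr}(\Delta_i^2\Delta_j^2)$. Hence
$$\mathbb E\operatorname{Tr}\Delta^4\le\sum_i\mathbb E\operatorname{Tr}\Delta_i^4+3\operatorname{Tr}\Big[\Big(\sum_i\mathbb E\Delta_i^2\Big)^2\Big].$$
Write $\Delta_i=-s(\Lambda_i-\mathbb E\Lambda_i)$, where $\Lambda_ih=X_ih^TX_i$. Then $\Lambda_i^2h=X_iX_i^T\,h\,X_i^TX_i$. Since $X_i^TX_i=pA_i$ and $\mathbb EX_iX_i^T=(\operatorname{tr}A_i)I_p$, we get
$$\operatorname{Tr}\Lambda_i^4=p^4(\operatorname{tr}A_i^2)^2,\qquad \mathbb E\Delta_i^2\preceq s^2\,\mathbb E\Lambda_i^2=s^2p\,(\operatorname{tr}A_i)R_{A_i}.$$
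So the first sum is at most $16(sp)^4\sum_i(\operatorname{tr}A_i^2)^2\le256\,\varepsilon^2$. The last trace is at most
$$s^4p^3\Big|\sum_i(\operatorname{tr}A_i)A_i\Big|^2\le s^4p^3q\,\varepsilon^2\le16\,\varepsilon^2 .$$
Here we used that $\sum_i(\operatorname{tr}A_i)A_i$ is the contraction of $\sum_iA_i\otimes A_i$ with $I_q$. This proves (10).

**Step 2: derivative bounds.** Realize $X_i=O_ix_i$ on the group $O(p)^n$ with Haar measure, where $x_i^Tx_i=pA_i$. For $\omega=(i,K)$, let $D_\omega$ be differentiation along $O_i\mapsto e^{tK}O_i$. These operators are antisymmetric in $L^2$, and
$$D_\omega S=KX_i,\qquad \tau=\sum_\omega D_\omega S\otimes D_\omega S.$$
Write $|Du|^2=\sum_\omega|D_\omega u|^2$. For $g\in H$ and $B\in H^{\otimes2}$, we claim the pointwise bounds
$$\sum_\omega|(D_\omega\tau)g|^2\le40|g|^2,\qquad \sum_\omega\langle B,D_\omega\tau\rangle^2\le64|B|^2,\qquad \sum_{\omega,\eta}\langle D_\eta D_\omega S,g\rangle^2\le4|g|^2.\tag{11}$$

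For the first bound, (3) gives
$$(D_{i,K}\tau)g=-s\,(KX_ig^TX_i+X_ig^TKX_i).$$
For matrices $x,y$ of compatible sizes, $\sum_K|Kx|^2=|x|^2$ and $\sum_K|yKx|^2\le2s|y|^2|x|^2$. Also $\|X_i\|^2\le p$, $|X_i|^2\le p^2$ and $\sum_i|X_ig^T|^2=p|g|^2$. So the first sum is at most $2s^2(p+2sp^2)\,p|g|^2\le40|g|^2$.

For the second bound, (5) shows that the gradient $w_i$ of $\langle B,\tau\rangle$ in $X_i$ has norm at most $2s|B||X_i|$. The sum therefore equals
$$\sum_i\langle w_i,\tau_iw_i\rangle\le16s^2|B|^2\sum_i|X_i|^2=16s^2pq\,|B|^2\le64|B|^2.$$

The third sum equals
$$\sum_{i,K,K'}\langle KK'X_i,g\rangle^2=\sum_K\langle Kg,\tau Kg\rangle\le4|g|^2.$$

**Step 3: a divergence inequality.** For a smooth family $u=(u_\omega)$, put $\operatorname{div}u=\sum_\omega D_\omega u_\omega$. Write $[D_\omega,D_\eta]=\sum_\zeta c_{\omega\eta}^\zeta D_\zeta$. Two integrations by parts give
$$\mathbb E(\operatorname{div}u)^2=\mathbb E\sum_{\omega,\eta}D_\eta u_\omega\,D_\omega u_\eta-\mathbb E\sum_{\omega,\eta,\zeta}c_{\omega\eta}^\zeta\,u_\omega D_\zeta u_\eta .$$
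The Killing form of $\mathfrak{so}(p)$ is $(x,y)\mapsto(p-2)\operatorname{tr}xy$. Hence
$$\sum_{\eta,\zeta}\Big(\sum_\omega c^\zeta_{\omega\eta}u_\omega\Big)^2=2s(p-2)|u|^2\le2|u|^2 .$$
By Cauchy–Schwarz,
$$\mathbb E(\operatorname{div}u)^2\le2\,\mathbb E|Du|^2+\mathbb E|u|^2.\tag{12}$$

**Step 4: localization.** Fix a smooth $\theta:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1/32]$ and $0$ on $[1/20,\infty)$. Put $\chi=\theta(\operatorname{Tr}\Delta^4)$. On the support of $\chi$ we have $\|\tau^{-1}\|\le2$ and $|\Delta^3|\le1$. Since $D_\omega\operatorname{Tr}\Delta^4=4\langle\Delta^3,D_\omega\tau\rangle$, (11) gives $|D\chi|\le C$.

By (10), $1-\mathbb E\chi^2\le C\varepsilon^2\le1/2$. Let $T$ be $S$ under the probability measure $\chi^2\,d\mathbb P/\mathbb E\chi^2$. Then $d(S,T)\le1-\mathbb E\chi^2\le C\varepsilon^2$.

For $h\in H$, put $\xi=\chi\tau^{-1}h$, extended by zero, and $u_\omega=\langle D_\omega S,\xi\rangle$. Then
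$$\sum_\omega u_\omega D_\omega S=\chi h,\qquad |u|\le C\chi|h|.$$
Moreover,
$$D_\eta\xi=(D_\eta\chi)\tau^{-1}h-\chi\tau^{-1}(D_\eta\tau)\tau^{-1}h,\qquad D_\eta u_\omega=\langle D_\eta D_\omega S,\xi\rangle+\langle D_\omega S,D_\eta\xi\rangle .$$
By (11), $|D\xi|\le C|h|$ and $|Du|^2\le8|\xi|^2+8|D\xi|^2\le C|h|^2$.

Integration by parts now gives
$$\mathbb E[\chi^2\,\partial_hf(S)]=\mathbb E\Big[\chi\sum_\omega u_\omega D_\omega(f(S))\Big]=\mathbb E[\chi^2f(S)\rho_h],$$
where, on $\{\chi>0\}$,
$$\rho_h=-\chi^{-1}\operatorname{div}u-\chi^{-2}\sum_\omega u_\omega D_\omega\chi .$$
This is linear in $h$, and $|\chi\rho_h|\le|\operatorname{div}u|+C|h|$. By (12), $\mathbb E[\chi^2\rho_h^2]\le C|h|^2$. So $T$ is $C$-regular. ∎

## 4. The upper bound in Theorem 1

Let $\sum_iA_i=I$. We may again assume that $\varepsilon$ is below a small absolute constant.

**Lemma 9.** *There is a partition $J_1,\dots,J_5$ of $\{1,\dots,n\}$ such that $A^{(\ell)}:=\sum_{i\in J_\ell}A_i\succeq I/10$ for every $\ell$.*

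*Proof.* Let $B=\sum_iA_i^2$, and write the spectral decompositions $A_i=\sum_k\lambda_{ik}v_{ik}v_{ik}^T$. For a unit vector $v$, the weights $\lambda_{ik}\langle v,v_{ik}\rangle^2$ sum to one. Jensen's inequality gives $\langle v,Bv\rangle^3\le\langle v,\sum_iA_i^4v\rangle$. Summing over an eigenbasis of $B$, we obtain
$$\operatorname{tr}B^3\le\sum_i\operatorname{tr}A_i^4\le\sum_i(\operatorname{tr}A_i^2)^2\le\varepsilon^2.$$

Assign the indices to the five classes independently and uniformly. The noncommutative Khintchine inequality [11] states that
$$\mathbb E\operatorname{tr}\Big[\Big(\sum_i\pm B_i\Big)^6\Big]\le C\operatorname{tr}\Big[\Big(\sum_iB_i^2\Big)^3\Big]$$
for symmetric $B_i$ and independent uniform signs. Together with symmetrization, it yields
$$\mathbb E\|A^{(\ell)}-I/5\|^6\le C\operatorname{tr}B^3\le C\varepsilon^2 .$$
For small $\varepsilon$, all five norms are at most $1/10$ with positive probability. ∎

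Put $S^{(\ell)}=\sum_{i\in J_\ell}X_i$. Let $G^{(\ell)}$ be independent matrices with the laws of $G(A^{(\ell)})^{1/2}$. They are $C$-regular, and their sum has the law of $G$.

Passing to a subfamily of the $A_i$ does not increase $\varepsilon$. Multiplying the members of the $\ell$-th subfamily on both sides by $(A^{(\ell)})^{-1/2}$ increases it by a factor of at most $100$. By Proposition 8, each $S^{(\ell)}$ is therefore within distance $C\varepsilon^2$ of a $C$-regular matrix.

Now replace $S^{(\ell)}$ by $G^{(\ell)}$ for $\ell=1,\dots,5$ in turn. At each step we compare $S^{(\ell)}+R$ with $G^{(\ell)}+R$, where $R$ is the sum of four further independent blocks. At a cost of $C\varepsilon^2$ in total variation, we may take all four to be $C$-regular.

For $f\in C_b^\infty$ with $|f|\le1$, Lemma 7 shows that $F(x)=\mathbb Ef(x+R)$ satisfies $|\nabla^4F|\le C$. By (8),
$$|\mathbb EF(S^{(\ell)})-\mathbb EF(G^{(\ell)})|\le C\varepsilon.$$
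Taking the supremum over $f$ and adding the five steps gives $d(S,G)\le C\varepsilon$. ∎

## 5. The lower bound in Theorem 1

Let $\sum_iA_i=I$, and first assume $p\ge4$. Let $\kappa\in H^{\otimes4}$ be the fourth cumulant tensor of $S$. It is the sum of the cumulant tensors $\kappa_i$ of the $X_i$.

**The size of $\kappa$.** For a symmetric $q\times q$ matrix $B$, the quadratic form $\langle X_i,R_BX_i\rangle=p\operatorname{tr}A_iB$ is constant. The cumulant formula for the covariance of two quadratic forms therefore gives
$$0=\langle\kappa_i,R_B\otimes R_{B'}\rangle+2p\operatorname{tr}(A_iBA_iB').$$
When $B,B'$ run over an orthonormal basis of the symmetric matrices, the tensors $p^{-1}R_B\otimes R_{B'}$ are orthonormal. Let $\Phi$ be the operator $B\mapsto\sum_iA_iBA_i$ on symmetric matrices. Bessel's inequality gives
$$|\kappa|^2\ge4|\Phi|^2=2\sum_{i,j}\big[(\operatorname{tr}A_iA_j)^2+\operatorname{tr}(A_iA_jA_iA_j)\big]\ge2\varepsilon^2.\tag{13}$$
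The last step uses that $A_iA_j$ has nonnegative eigenvalues.

The matrix $S(t)$ has identity covariance and fourth cumulant $t^2\kappa$. Applying (9) to $F(x)=\langle m,x^{\otimes4}\rangle$ gives
$$\langle\mathbb E\Theta,m\rangle=\tfrac16\langle\kappa,m\rangle\qquad\text{for every symmetric }m\in H^{\otimes4}.\tag{14}$$

**A test function.** Let $\varphi$ be the density of $G$. The Hermite polynomial $\mathcal H=\langle\kappa,\nabla^4\varphi\rangle/\varphi$ has degree four, and $\mathbb E\mathcal H(G)^2=24|\kappa|^2$. Gaussian hypercontractivity gives $\|\mathcal H(G)\|_{L^4}\le9\|\mathcal H(G)\|_{L^2}$. By Hölder's inequality, $\mathbb E|\mathcal H(G)|\ge c|\kappa|$.

Approximating the sign of $\mathcal H$ and using (13), we find $f\in C_b^\infty$ with $|f|\le1$ such that $m=\mathbb E\nabla^4f(G)$ satisfies
$$\langle\kappa,m\rangle=\mathbb E[f(G)\mathcal H(G)]\ge c_0\varepsilon,$$
where $c_0>0$ is absolute.

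For $t\le1/2$, put
$$g(x)=\mathbb E\nabla^4f(x+\sqrt{1-t}\,G),\qquad \psi=|g-m|^2.$$
Splitting the Gaussian into independent parts and using Lemma 7, we get $|\nabla^kg|\le C$ for $0\le k\le4$. The norm of a contraction of two tensors is at most the product of their norms. So Leibniz's rule gives $|\nabla^4\psi|\le C$.

Since $\mathbb Eg(\sqrt t\,G)=m$, the Gaussian Poincaré inequality gives $\mathbb E\psi(\sqrt t\,G)\le Ct$. Then (8) gives
$$\mathbb E\psi(\sqrt t\,S)\le C(t+t^2\varepsilon).$$
By (9), (14) and Cauchy–Schwarz,
$$\frac d{dt}\mathbb Ef(S(t))=\frac t2\,\mathbb E\langle\Theta,g(\sqrt t\,S)\rangle\ge\frac{t\varepsilon}2\Big(\frac{c_0}6-C\sqrt{t+t^2\varepsilon}\Big).$$

Let $t_0=c_1\min(1,\varepsilon^{-1/2})$, with $c_1$ a small absolute constant. The derivative is at least $ct\varepsilon$ on $(0,t_0]$. Scaling and adding independent noise cannot increase total variation, so
$$d(S,G)\ge d(S(t_0),G)\ge c\,t_0^2\,\varepsilon\ge c\min(1,\varepsilon).$$

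**The cases $p=2,3$.** Let $\phi$ be the characteristic function of one coordinate of a uniform point on the sphere of radius $\sqrt p$ in $\mathbb R^p$. It is the Bessel function $J_0(\sqrt2x)$ for $p=2$, and $\sin(\sqrt3x)/(\sqrt3x)$ for $p=3$. In both cases $\phi(x)=\prod_k(1-x^2/z_k^2)$, with $z_k$ real and $\sum_kz_k^{-2}=1/2$. Hence
$$0<\phi(x)\le e^{-x^2/2-cx^4}\qquad(0\le x\le1).$$

For a unit vector $v\in\mathbb R^q$, the numbers $a_i=v^TA_iv$ sum to one. Therefore
$$\mathbb E\cos(e_1^TGv)-\mathbb E\cos(e_1^TSv)=e^{-1/2}-\prod_i\phi(\sqrt{a_i})\ge c\sum_ia_i^2 .$$
Since $q\le3$, the average of $\sum_ia_i^2$ over $v$ is at least $\frac15\sum_i|A_i|^2\ge\varepsilon/5$. This completes the proof of (2) and of Theorem 1. ∎

## 6. Random radii

We need a quantitative form of the known Wishart approximation [4, 9]. We include a short proof.

**Lemma 10.** $d(\widetilde W,Z)\le C\sqrt{q^3/p}$.

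*Proof.* We may assume $p\ge10q$. Put $W=G^TG$ and $a=p-q-1$. The density of $W$ on the positive cone is proportional to $(\det w)^{a/2}e^{-\operatorname{tr}w/2}$. The density of $Z$ is proportional to $e^{-|z|^2/4}$. So the gradient of the log-likelihood ratio of $\widetilde W$ to $Z$, evaluated at $\widetilde W$, is
$$\tfrac{\sqrt p}2\,(aW^{-1}-2I+W/p).$$
The standard Wishart and inverse Wishart moments (see [14]) are
$$\mathbb EW=pI,\quad \mathbb EW^2=p(p+q+1)I,\quad \mathbb EW^{-1}=\frac Ia,\quad \mathbb EW^{-2}=\frac{(p-1)I}{a(p-q)(p-q-3)}.$$
The relative Fisher information is therefore
$$\frac{pq}4\Big[\frac{a(p-1)}{(p-q)(p-q-3)}-1-\frac{q+1}p\Big]\le\frac{q(q+1)(q+3)}{4(p-q-3)}\le\frac{Cq^3}p .$$
Apply the Gaussian logarithmic Sobolev inequality and Pinsker's inequality. ∎

### Proof of Theorem 2

**(a)** Condition on the $M_i$, and write $V=V_n$ and $\delta=\sqrt q\,|V/n-I|$. If $\delta>1/2$, we bound the conditional distance by $1$. Otherwise $V\succeq nI/2$, so $\varepsilon\le4n^{-2}\sum_i|M_i|^2$. Theorem 1 and Lemma 10 then give
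$$d\big(S_n^TS_n,\ V+p^{-1/2}V^{1/2}ZV^{1/2}\big)\le Cn^{-2}\sum_i|M_i|^2+C\sqrt{q^3/p}.$$

Let $\lambda_j\in[1/2,3/2]$ be the eigenvalues of $V/n$. In an eigenbasis, $V^{1/2}ZV^{1/2}$ and $nZ$ have independent Gaussian entries on and above the diagonal, with variance ratios $\lambda_j\lambda_k$. Their relative entropy is at most $C\sum_{j\le k}(\lambda_j\lambda_k-1)^2\le C\delta^2$, so their distance is at most $C\delta$. Averaging over the $M_i$ proves the bound.

For a fixed law with finite mean, $V_n/n\to I$ almost surely, and also
$$n^{-2}\sum_i|M_i|^2\le\frac{\max_{i\le n}|M_i|}n\cdot\frac{\sum_i|M_i|}n\to0\quad\text{almost surely}.$$
So $\eta_n\to0$ by dominated convergence.

**(b)** We have $\mathbb E|M|^2=q+\sigma^2$ and $\mathbb E|V_n/n-I|\le\sigma/\sqrt n$. With $x=\sigma\sqrt{q/n}$, this gives
$$\eta_n\le\min(1,\ q/n+x^2+x)\le q/n+2x.$$

Put $\xi_n=\sqrt p\,(V_n-nI)/n$. Part (a) bounds $d(Y_n,\xi_n+Z)$. On the space of symmetric matrices, $Z/\sqrt2$ is a standard Gaussian vector. So for $f\in C_b^\infty$ with $|f|\le1$, Lemma 7 shows that $F(y)=\mathbb Ef(y+Z)$ has second and third derivatives of norm at most $C$. Since $\mathbb E\xi_n=0$, Taylor's formula gives
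$$d(\xi_n+Z,Z)\le C\,\mathbb E|\xi_n|^2=C\sigma^2p/n.$$
It remains to note that $x\le\sigma^2p/n+q/p$ and $q/p\le\sqrt{q^3/p}$.

**(c)** In $\mathbb EF(\xi_n)$, replace the $M_i-I$ one at a time by independent copies of $N$. The first two moments agree, and $\mathbb E|N|^3\le C\sigma^3\le C\beta$. The total error is thus at most $Cn\beta(\sqrt p/n)^3$. Together with (a), this gives the first claim.

For the second claim, use the multivariate Berry–Esseen theorem [2] on the range of the covariance of $M$. It shows that the laws of $(V_n-nI)/\sqrt n$ and $N$ differ by at most $C'n^{-1/2}$ on convex sets. Adding the independent matrix $\sqrt{n/p}\,Z$ preserves this bound. Now apply (a) and the bound on $\eta_n$ in (b). ∎

### Proof of Theorem 3

By Theorem 2(a), we may replace $S_n^TS_n$ by $V_n+np^{-1/2}Z$ throughout. We use the following fact. If $\zeta_n\Rightarrow\zeta$ and $\gamma_n\to\gamma\in(0,\infty)$, then $\zeta_n+\gamma_nZ\to\zeta+\gamma Z$ in total variation. Indeed, the densities converge pointwise, and Scheffé's lemma applies.

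**(c)** The fact above covers $0<\gamma<\infty$, and Slutsky's lemma covers $\gamma=0$. If $\gamma=\infty$, then $\xi_n\to0$ in probability, and the same fact applies to $\xi_n+Z$.

**(b)** The sequence is tight if and only if $(V_n-nI)/\sqrt n$ is tight. By the central limit theorem and its classical converse, this holds if and only if $\mathbb E|M|^2<\infty$. That is equivalent to $\mathbb E|X_1|^4<\infty$. Now apply (c) with $a_n=\sqrt n$.

**(a)** The characteristic function of $Z$ has no zeros. So $\xi_n+Z\Rightarrow Z$ if and only if $\xi_n\to0$ in probability, and the convergence then holds in total variation.

Put $T=\operatorname{tr}M$, which has the law of $|X_1|^2$, and $t=n/\sqrt p\to\infty$. The expectation in (1) equals $\alpha_n+\alpha_n'$, where
$$\alpha_n=nt^{-2}\,\mathbb E[T^2;T\le t],\qquad\alpha_n'=nt^{-1}\,\mathbb E[T;T>t].$$
Since $|M|\le T$, truncation at $T=t$ gives $\mathbb E|\xi_n|\le\sqrt{\alpha_n}+2\alpha_n'$. This proves that (1) is sufficient.

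Conversely, suppose that $\operatorname{tr}\xi_n=t^{-1}\sum_i(\operatorname{tr}M_i-\mathbb ET)\to0$ in probability. The degenerate convergence criterion for triangular arrays [7] gives
$$nt^{-2}\operatorname{Var}(T\mathbf 1_{T\le t})\to0,\qquad nt^{-1}\big(\mathbb E[T;T\le t]-\mathbb ET\big)\to0 .$$
The second relation says that $\alpha_n'\to0$. The first gives $\alpha_n\to0$, because $nt^{-2}(\mathbb ET)^2=q^2p/n\to0$. ∎

## 7. Proof of Theorem 4

Sufficiency is Theorem 2(b) with $\sigma=0$.

For necessity, suppose $d(Y_n,Z)\to0$, and let $r=\min(q,\lfloor p^{1/3}\rfloor)$. Keeping only the first $r$ columns of the steps replaces $Y_n$ and $Z$ by their upper left $r\times r$ blocks, and does not increase the distance. If $r^3/p\to0$, then $r=q$ eventually. So it is enough to treat the case $q^3\le p$. In particular $q<p$.

**Means.** Put $u=|Y_n|^2$ and $u'=|Z|^2$. We have
$$Y_n=\frac{\sqrt p}n\sum_{i<j}(U_i^TU_j+U_j^TU_i).$$
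The summands are orthogonal in $L^2$, and the entries of $U_i^TU_j$ are uncorrelated with variance $1/p$. Also, $u'/2$ is chi-square with $q(q+1)/2$ degrees of freedom. Hence
$$\mathbb Eu=q(q+1)(1-1/n),\qquad\mathbb Eu'=q(q+1),\qquad\operatorname{Var}u'=4q(q+1).\tag{15}$$

**The variance of $u$.** Use the notation of Section 3 with $A_i=I/n$, so that $Y_n=(S^TS-pI)/\sqrt p$. The gradient of $u$ in $S$ is $\nabla u=4SY_n/\sqrt p$. Thus
$$|\nabla u|^2=16\operatorname{tr}\big(Y_n^2+p^{-1/2}Y_n^3\big)\le16\big(u+p^{-1/2}u^{3/2}\big).$$

Since $q<p$, the steps can be realized on $SO(p)^n$. The smallest nonzero Casimir eigenvalue of $SO(p)$ is that of the standard representation. In our normalization, this means that $-\sum_\omega D_\omega^2$ has spectral gap $1$. So $v=\operatorname{Var}u$ satisfies
$$v\le\mathbb E\langle\nabla u,\tau\nabla u\rangle\le64\big(\mathbb Eu+p^{-1/2}(\mathbb Eu^2)^{3/4}\big)\le Cq^2+Cq^{-3/2}(v+q^4)^{3/4}.$$
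The right side is at most $C(q^2+v^{3/4})$. It follows that $v\le Cq^2$.

**Conclusion.** Let $\delta=d(Y_n,Z)$, and couple $u$ and $u'$ so that $w=u'-u$ is nonzero with probability at most $\delta$. By Cauchy–Schwarz,
$$(\mathbb Ew)^2\le\delta\,\big(\operatorname{Var}w+(\mathbb Ew)^2\big).$$
Once $\delta\le1/2$, this and (15) give $q(q+1)/n\le Cq\sqrt\delta$. Hence $q/n\to0$.

Theorem 1 now gives $d(\widetilde W,Z)\le\delta+Cq/n\to0$. Suppose that $q^3/p\to a\in(0,1]$ along a subsequence. If $q\to\infty$ along it, this contradicts the theorem of Rácz and Richey quoted in Section 1. Otherwise $(p,q)$ is constant along a further subsequence. Then $d(\widetilde W,Z)$ is a positive constant, because $\widetilde W\succeq-\sqrt p\,I$ while $Z$ has full support. This is again a contradiction. Hence $q^3/p\to0$. ∎
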